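\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mJ}{\mathcal{J}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\def\lto{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title[Uniform temporal functions with two prescribed levels]{Completely uniform temporal functions with two prescribed levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bernard and Suhr that two ordered spatial hypersurfaces of a globally hyperbolic cone field are levels of a completely uniform temporal function. The proof needs no regularity of the domain of the cone field, and it also gives the density of completely uniform temporal functions in this generality.
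\end{abstract}

\maketitle

\section{Introduction}

We begin with the vocabulary, which is that of \cite{BS1,BS3}. A {\it closed cone field} on a manifold $M$ is a set $\mC\subset TM$ whose union with the zero section is closed, and whose fibers $\mC(x)$ are convex, invariant under positive dilations, and contained in open half spaces. Fibers may be empty. The closed set $\mD=\{x:\mC(x)\neq\emptyset\}$ is the {\it domain}. A {\it causal curve} is a locally Lipschitz curve whose derivative is almost everywhere in $\mC$. It is {\it inextensible} if it is defined on an open interval and has no limit at either end. The future $\mJ^+(A)$ of a set $A$ consists of $A\cap\mD$ and of the endpoints of causal curves issued from $A$. The past $\mJ^-(A)$ is its future for $-\mC$.

Throughout the paper, $\mC$ is {\it globally hyperbolic}: it has no closed causal curve, $\mJ^+(K)\cap\mJ^-(K')$ is compact whenever $K$ and $K'$ are, and each point of $\mD$ is an interior point of some causal curve. This last property is called {\it local solvability}.

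A continuous function is {\it causal} if it does not decrease along causal curves, and {\it Cauchy} if in addition it maps each inextensible causal curve onto $\Rm$. A smooth function $\tau$ is {\it temporal} if $d\tau>0$ on $\mC$. It is {\it $g$-uniform}, for a Riemannian metric $g$, if $d\tau\cdot v\geq|v|^g$ for all $v\in\mC$, and {\it completely uniform} if this holds for some complete metric. Completely uniform functions appear in the study of the null distance \cite{BG} and of the convergence of spacetimes \cite{BFS}.

A set $H\subset M$ is {\it spatial} if it meets each inextensible causal curve exactly once, if $\bar H\cap\mD=H\cap\mD$, and if, in some neighborhood of $\mD$, it is a smooth embedded hypersurface with $T_xH\cap\mC(x)=\emptyset$. The levels of a Cauchy temporal function are examples. In the Lorentzian case, Bernal and S\'anchez \cite{BeSa} showed that there are no others, and M\"uller \cite{Mu} prescribed finitely many levels at once. For uniform functions, one has the following result of Bernard and Suhr \cite[Theorem 1]{BS3}; see also \cite{Mi}.

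\begin{thm}\label{thm-one}
For each spatial set $H$ and each Riemannian metric $g$, some $g$-uniform temporal function vanishes on $H$.
\end{thm}

We reprove it in Section \ref{sec-one}. With two levels the metric can no longer be given in advance, since the levels may be close to each other, and the problem is to construct a complete one. Our main purpose is a simple proof of:

\begin{thm}\label{thm-two}
Let $H_0$ and $H_1$ be spatial sets with $H_1\cap\mJ^-(H_0)=\emptyset$. There are a completely uniform temporal function $\tau:M\lto\Rm$ and a neighborhood $N$ of $\mD$ such that, for $i=0,1$,
$$
\tau=i\ \text{ on } H_i\cap N,\qquad \mD\cap\tau^{-1}(i)=\mD\cap H_i .
$$
If $\bar H_0\cap\bar H_1=\emptyset$, one can take $N=M$.
\end{thm}

This is the main result of \cite{BS3}, where $\mD$ is required to be a submanifold with boundary and the need for this hypothesis is left open. We do not use it. The statement in \cite{BS3} has $N=M$ and leaves the condition on the closures implicit. That condition is plainly necessary for $N=M$. It can fail only away from $\mD$, where the definition of a spatial set imposes nothing: one may add a common point of $M\setminus\mD$ to $H_0$ and $H_1$.

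The proof in \cite{BS3}, the only earlier one that we know, builds a spatial hypersurface oscillating between $H_0$ and $H_1$. This takes infinitely many applications of an extension theorem for compact spacelike pieces, which in turn relies on enlargements of $\mC$, a product structure, and the smoothing of Lipschitz graphs. A further reduction handles the boundary.

We replace these steps by the choice of one function $\phi$ of a real variable. Take positive functions $p$ and $q$, the first increasing and the second decreasing along causal curves, which both tend to infinity in the strip between $H_0$ and $H_1$. If $\phi$ increases to infinity slowly enough, the difference $\sigma=\phi(p)-\phi(q)$ is bounded in the strip. On the other hand, $d\sigma$ dominates on $\mC$ the differential of the proper function $\phi(p)+\phi(q)$, and this makes $\sigma$ completely uniform. It remains to truncate $\sigma$ by two functions given by Theorem \ref{thm-one}. The details are in Section \ref{sec-two}. The shape of $\sigma$ comes from the time function of Geroch \cite{Ge}, in which $\phi=\log$ and $1/p$, $1/q$ are the volumes of the future and of the past.

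In Section \ref{sec-dense}, the same construction removes the hypothesis on $\mD$ from \cite[Theorem 3]{BS3}:

\begin{thm}\label{thm-dense}
For each Cauchy causal function $u$ and each $\epsilon>0$, there is a completely uniform temporal function $\tau$ with $|\tau-u|\leq\epsilon$ on $M$.
\end{thm}

No result of \cite{BS3} is used. The proofs of Theorems \ref{thm-one} and \ref{thm-two} rest on three basic facts from the earlier paper \cite{BS1}, where empty fibers are allowed.
\begin{itemize}
\item[(A)] For each Riemannian metric $g$, there exists a $g$-uniform temporal function \cite[Theorem 3 and the comments after it]{BS1}.
\item[(B)] If $y\neq x$ and $y\notin\mJ^+(x)$, some smooth causal function is smaller at $y$ than at $x$ \cite[Theorems 1(a) and 3]{BS1}.
\item[(C)] The derivative of a locally uniform limit of equi-Lipschitz causal curves is, at almost every time, zero or in $\mC$. This is the limit curve lemma \cite[Section 2.3]{BS1}.
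\end{itemize}

\section{Past compact subsets}\label{sec-past}

This section contains two preliminary lemmas. We borrow a term from Lorentzian geometry, see \cite{Sa}.

\begin{defn}
A closed set $F\subset M$ is past compact if $F\cap\mJ^-(K)$ is relatively compact for each compact set $K$. It is future compact if it is past compact for $-\mC$.
\end{defn}

For a closed set $F$, these properties depend only on $F\cap\mD$. They are preserved by finite unions.

\begin{lem}\label{lem-large}
Let $g$ be a Riemannian metric and $f:M\lto\Rm$ a continuous function. If $F$ is past compact, there is a $g$-uniform function $P$ with $P\geq f$ on $F$. If $F$ is future compact, there is a $g$-uniform function $Q$ with $Q\leq-f$ on $F$.
\end{lem}

The proof combines a separation argument in the style of Nachbin \cite{Na} with an exhaustion like that of \cite[Proposition 2.4]{BS3}.

\begin{proof}
By time reversal, it suffices to construct $P$. Let $W$ be the set of nonnegative smooth causal functions. It is stable under sums and products.

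Let $A$ and $K$ be compact, with $A$ disjoint from $K\cup\mJ^-(K)$. Given $x\in A$ and $y\in K$, we compose the function in (B) with a nondecreasing cutoff, and get an element of $W$ which is positive at $x$ and vanishes near $y$. A finite product of these is positive at $x$ and vanishes on $K$. A finite sum of such products is positive on $A$ and vanishes on $K$.

Since $F$ is past compact, we can exhaust $M$ by compact sets $K_n$ with
$$
K_0=K_1=\emptyset,\qquad K_n\cup\big(F\cap\mJ^-(K_n)\big)\subset\mathring K_{n+1}.
$$
The compact sets $A_n=F\cap(K_{n+2}\setminus\mathring K_{n+1})$ cover $F$, and $A_n$ is disjoint from $K_n\cup\mJ^-(K_n)$. Let $P_0$ be $g$-uniform, by (A). After multiplication by a constant, the previous paragraph gives $w_n\in W$ with $w_n=0$ on $K_n$ and $w_n\geq f-P_0$ on $A_n$. The sum $P=P_0+\sum_n w_n$ is locally finite and has the required properties.
\end{proof}

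To describe spatial sets we use a space of curves. Fix a complete metric $g_0$ and a $g_0$-uniform function $T$. Let $\Gamma$ be the set of causal curves $\gamma:\Rm\lto M$ with $(T\circ\gamma)'=1$, with the topology of locally uniform convergence. These curves are injective and inextensible. A causal curve parametrized by $T$ is $1$-Lipschitz for $g_0$. It therefore has a limit in $\mD$ at each finite end of its interval, where local solvability allows us to prolong it. Hence each point of $\mD$, and each compact causal arc, lies on a curve of $\Gamma$. By Ascoli's theorem and (C), the set
$$
\Gamma_K=\{\gamma\in\Gamma:\gamma(0)\in K\}
$$
is compact when $K$ is. Here the identity $(T\circ\gamma)'=1$ passes to the limit and excludes zero derivatives.

\begin{lem}\label{lem-equation}
Let $H$ be spatial and $g$ a Riemannian metric. Then $\mJ^+(H)$ is past compact, $\mJ^-(H)$ is future compact, their union is $\mD$ and their intersection is $H\cap\mD$. Moreover, there is a smooth function $z:M\lto\Rm$ such that
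\begin{itemize}
\item[(i)] $z=0$ on $H$, and $\pm z>0$ on $\mJ^\pm(H)\setminus H$;
\item[(ii)] $dz\cdot v>|v|^g$ for $x\in H$ and $v\in\mC(x)$.
\end{itemize}
In particular, $\{z\geq0\}$ is past compact and $\{z\leq0\}$ is future compact.
\end{lem}

\begin{proof}
At a point $x\in H\cap\mD$, the convex cone $\mC(x)$ lies strictly on one side of $T_xH$. As $\mC$ is closed, there are an open neighborhood $V_x$ of $x$ and a smooth function $\zeta_x$ on $V_x$, with zero set $H\cap V_x$, such that $d\zeta_x\cdot v>|v|^g$ for all vectors of $\mC$ based in $V_x$.

For $\gamma\in\Gamma$, let $s(\gamma)$ be the time at which $\gamma$ meets $H$, say at the point $x$. The function $\zeta_x\circ\gamma$ changes sign on each small interval around $s(\gamma)$, and so does $\zeta_x\circ\tilde\gamma$ for $\tilde\gamma$ close to $\gamma$. Thus $s$ is continuous on $\Gamma$. Since no causal arc joins two distinct points of $H$, we have
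$$
\gamma(0)\in\mJ^+(H)\iff s(\gamma)\leq0,\qquad
\gamma(0)\in\mJ^-(H)\iff s(\gamma)\geq0 .
$$
This gives the union and the intersection of the sets $\mJ^\pm(H)$ and, by compactness of the sets $\Gamma_K$, shows that they are closed. If $K$ is compact, a point of $\mJ^+(H)\cap\mJ^-(K)$ has the form $\gamma(r)$ with $\gamma\in\Gamma_K$ and $s(\gamma)\leq r\leq0$. Its $g_0$-distance to $K$ is at most $\max_{\Gamma_K}|s|$. So $\mJ^+(H)$ is past compact, and symmetrically $\mJ^-(H)$ is future compact.

Let $x\in H\cap\mD$. As $s$ vanishes on $\Gamma_{\{x\}}$, compactness shows that $s(\gamma)\to0$ when $\gamma(0)\to x$. For $\gamma(0)$ in a smaller open neighborhood $V'_x$ of $x$, the arc of $\gamma$ between the times $0$ and $s(\gamma)$ thus stays in $V_x$, and $\zeta_x(\gamma(0))$ has the sign of $-s(\gamma)$. Hence $\zeta_x$ satisfies (i) and (ii) on $V'_x$. So do the constant $\pm1$ on $M\setminus(\bar H\cup\mJ^\mp(H))$ and the constant $0$ on $M\setminus\mD$. These open sets cover $M$, and we glue the functions by a partition of unity. This preserves (i). It also preserves (ii), because the functions vanish on $H$, so that the derivatives of the partition do not contribute there.
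\end{proof}

\section{One prescribed level}\label{sec-one}

The function $z$ is already uniform near $H$. We correct it elsewhere by an explicit formula.

\begin{proof}[Proof of Theorem \ref{thm-one}]
Take $z$ from Lemma \ref{lem-equation}. Let $B$ be the set of points $x$ such that $dz\cdot v\leq|v|^g$ for some $v\in\mC(x)$. It is closed and contained in $\mD\setminus H$, so $z$ has no zero on $B$. Set $\eta(r)=e^{-1/r}$ for $r>0$ and $\eta(r)=0$ for $r\leq0$. Multiplying $g$ by a large smooth function, we get a metric $G$ such that
\begin{equation}\label{eq-G}
\eta(|z|)\,|v|^G\geq\big(1+\eta'(|z|)\big)\,|dz\cdot v|+|v|^g
\end{equation}
for all vectors $v$ based in $B$. Lemma \ref{lem-large} provides $G$-uniform functions $P$ and $Q$ with $P\geq0$ on $\{z\geq0\}$ and $Q\leq0$ on $\{z\leq0\}$. The smooth function
$$
t=z+\eta(z)e^{P}-\eta(-z)e^{-Q}
$$
vanishes on $H$. If $z(x)\geq0$ and $v\in\mC(x)$, then $e^{P(x)}\geq1$ and
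$$
dt\cdot v=dz\cdot v+e^P\big(\eta'(z)\,dz\cdot v+\eta(z)\,dP\cdot v\big).
$$
For $x\notin B$, we have $dz\cdot v>|v|^g$ and the bracket is nonnegative. For $x\in B$, the bracket is at least $|dz\cdot v|+|v|^g$, by \eqref{eq-G}. In both cases $dt\cdot v\geq|v|^g$. If $z(x)\leq0$, the same argument applies to
$$
dt\cdot v=dz\cdot v+e^{-Q}\big(\eta'(-z)\,dz\cdot v+\eta(-z)\,dQ\cdot v\big).\qedhere
$$
\end{proof}

\section{Two prescribed levels}\label{sec-two}

We now prove Theorem \ref{thm-two}. The complete metric is supplied by:

\begin{prop}\label{prop-bounded}
Let $F^+$ be past compact and $F^-$ future compact, with $F^+\cup F^-=M$. There is a completely uniform temporal function $\sigma$ such that $|\sigma|\leq2$ on $F^+\cap F^-$.
\end{prop}

\begin{proof}
Fix a metric $g$ and a proper continuous function $f:M\lto[0,\infty[$. By Lemma \ref{lem-large}, there are $g$-uniform functions $P$ and $Q$ with $P\geq f$ on $F^+$ and $Q\leq-f$ on $F^-$. Put $p=e^P$, $q=e^{-Q}$ and $S=F^+\cap F^-$. Then
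$$
\max(p,q)\geq e^f\ \text{ on } M,\qquad \min(p,q)\geq e^f\ \text{ on } S.
$$
The sets $S\cap\{\min(p,q)\leq a\}$ are thus compact. Starting from $a_0=0$, we choose $a_{n+1}\geq a_n+1$ such that
$$
\max(p,q)\leq a_{n+1}\quad\text{on}\quad S\cap\{\min(p,q)\leq a_n\}.
$$
Let $\phi$ be a smooth function on $[0,\infty[$ with $\phi'>0$ and $\phi(a_n)=n$ for all $n$. We define
$$
\sigma=\phi(p)-\phi(q),\qquad \rho=\phi(p)+\phi(q).
$$
At a point of $S$ where $\min(p,q)\in[a_{n-1},a_n]$, both $\phi(p)$ and $\phi(q)$ belong to $[n-1,n+1]$. Hence $|\sigma|\leq2$ on $S$.

The function $\rho\geq\phi(e^f)$ is proper on $M$. With the positive functions $\lambda=p\phi'(p)$ and $\mu=q\phi'(q)$, we have
$$
d\sigma=\lambda\,dP+\mu\,dQ,\qquad d\rho=\lambda\,dP-\mu\,dQ .
$$
For $v\in\mC$, it follows that $d\sigma\cdot v\geq\lambda|v|^g$ and $d\sigma\cdot v\geq|d\rho\cdot v|$. So $\sigma$ is uniform for the metric
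$$
h=\tfrac12\big(\lambda^2g+d\rho\otimes d\rho\big).
$$
This metric is complete, because the proper function $\rho$ is Lipschitz for it.
\end{proof}

The last step is the completeness criterion of Gordon \cite{Go}. A term of the form $du\otimes du$, with $u$ bounded, is also used to obtain completeness in \cite[Section 5]{BS3}.

To truncate $\sigma$ we use the standard regularized maximum and minimum. Choose a smooth function $\theta:\Rm\lto\Rm$ with $|\theta'|\leq1$ and $\theta(r)=|r|$ for $|r|\geq1$, so that $\theta(r)\geq|r|$ for all $r$. Set
$$
a\vee b=\tfrac12\big(a+b+\theta(a-b)\big),\qquad
a\wedge b=\tfrac12\big(a+b-\theta(a-b)\big).
$$
These are the usual maximum and minimum when $|a-b|\geq1$, and $a\wedge b\leq\min(a,b)$ always. If $a$ and $b$ are $h$-uniform functions, so are $a\vee b$ and $a\wedge b$, since their differentials are convex combinations of $da$ and $db$.

\begin{proof}[Proof of Theorem \ref{thm-two}]
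Let $z_i$ be associated with $H_i$ by Lemma \ref{lem-equation}. Proposition \ref{prop-bounded}, applied to $F^\pm=\{\pm z_0\geq0\}\cup\{\pm z_1\geq0\}$, gives a complete metric $h$ and an $h$-uniform function $\sigma$ with $|\sigma|\leq2$ on $H_0\cup H_1$.

The sets $H_0\cap\mD$ and $H_1\cap\mD$ are closed and disjoint. Let $\chi$ be a smooth function equal to $0$ on the first and to $8$ on the second. By Theorem \ref{thm-one}, there are functions $t_0$ and $t_1$, uniform for $h+d\chi\otimes d\chi$, with
$$
t_0=-3\ \text{ on } H_0,\qquad t_1=3\ \text{ on } H_1 .
$$
A curve of $\Gamma$ through a point $x\in H_0\cap\mD$ meets $H_1$ at a later point $y$, because $H_1\cap\mJ^-(H_0)=\emptyset$. Integrating $dt_1\geq d\chi$ along it, we get $t_1(x)\leq t_1(y)-8=-5$. The closed set $Z=\bar H_0\cap\{t_1\geq-4\}$ is therefore disjoint from $\mD$. We take $N=M\setminus Z$ and
$$
\tau=\frac{3+\big(t_1\vee(t_0\wedge\sigma)\big)}{6}.
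$$
This function is uniform for the complete metric $h/36$. On $H_1$ we have $t_0\wedge\sigma\leq2=t_1-1$, hence $\tau=1$. On $H_0\cap N$ we have $t_0\wedge\sigma=-3\geq t_1+1$, hence $\tau=0$. Each point of $\mD$ lies on a curve of $\Gamma$, which meets $H_i$ and along which $\tau$ increases strictly. Thus $\mD\cap\tau^{-1}(i)=\mD\cap H_i$.

Finally, if $\bar H_0\cap\bar H_1=\emptyset$, we multiply $\tau$ by a smooth function equal to $0$ on $Z$ and to $1$ near $\mD\cup\bar H_1$. Nothing changes near $\mD$, and now $\tau=i$ on the whole of $H_i$.
\end{proof}

\section{Density of completely uniform temporal functions}\label{sec-dense}

We deduce Theorem \ref{thm-dense} directly from Proposition \ref{prop-bounded}. As in \cite{BS3}, we first use the smoothing theorem \cite[Corollary 9]{BS2}: every Cauchy causal function is a uniform limit of Cauchy temporal functions. We may thus suppose that $u$ is temporal. Its levels are then spatial, and Lemma \ref{lem-equation} shows that the sets $\{u\geq c\}$ are past compact and the sets $\{u\leq c\}$ are future compact.

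Let $\psi\geq0$ be smooth, supported in $[-1,1]$, with $\sum_{k\in\Zm}\psi(r-k)=1$ for all $r$. Choose $\delta\in\,]0,\epsilon]$ such that $\delta\max|\psi'|\leq1/4$. By Proposition \ref{prop-bounded} and a rescaling, there are complete metrics $h_k$ and $h_k$-uniform functions $\sigma_k$ with $|\sigma_k|\leq\delta$ on $\{|u-k|\leq1\}$. We set
$$
\tau=u+\sum_{k\in\Zm}\psi(u-k)\,\sigma_k,\qquad
h=\tfrac14\,du\otimes du+\sum_{k\in\Zm}\psi(u-k)^2\,h_k .
$$
Then $|\tau-u|\leq\epsilon$. At each point at most two of the numbers $\psi'(u-k)$ are nonzero, so that, for $v\in\mC$,
$$
d\tau\cdot v\geq\tfrac12\,du\cdot v+\sum_{k\in\Zm}\psi(u-k)\,|v|^{h_k}\geq|v|^h .
$$
Along a curve $[0,1[\,\lto M$ of finite $h$-length, $u$ has a limit $\ell$. Choose $k$ with $\psi(\ell-k)>0$. A final part of the curve has finite $h_k$-length, hence the curve converges. The metric $h$ is therefore complete, and Theorem \ref{thm-dense} follows. \qed

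\end{document}
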